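\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\def\E{{\mathbb E}}
\def\qed{\vrule height8pt width3pt depth0pt}
\def\cost{{\mbox{\rm cost}}}
\def\opt{{\mbox{\rm OPT}}}
\def\leaves{{\mbox{\tt leaves}}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.} }{\qed\vskip0.05in}

\title{A sharper reduction from hierarchical clustering to sparsest cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given an $\alpha$-approximation algorithm for sparsest cut, the best known guarantee for Dasgupta's hierarchical clustering cost is $27\alpha/4$. We lower the leading constant from $27/4$ to $3/2$, using a top-down procedure that combines the given algorithm with maximum flows and a reweighting of the points. The constant $3/2$ is exact for this procedure. We also show that the worst-case ratio of the usual greedy recursion lies between $4\alpha$ and $6.16\alpha$.
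\end{abstract}

\section{Introduction}

Suppose that similarities between $n$ data points are given as a graph $G = (V,E,w)$ with positive edge weights. A {\it hierarchical clustering} of these points is a rooted tree $T$ with leaf set $V$. Dasgupta~\cite{D16} proposed scoring such a tree by
$$ \cost(T) = \sum_{\{i,j\} \in E} w_{ij} \, |\leaves(T[i \vee j])| ,$$
where $T[i \vee j]$ is the smallest subtree that contains both $i$ and $j$.

He also analyzed a greedy heuristic for this cost: divide the points along an approximately sparsest cut, and recurse on both sides. If the cut routine has approximation ratio $\alpha_n$ on graphs of $n$ nodes, he showed that the resulting tree is within a factor $(27/4)\alpha_n \ln n$ of optimal. The logarithm was later removed~\cite{CC17,CKMM19}, leaving $(27/4)\alpha_n$. How much of the remaining loss is necessary?

We start with the greedy heuristic itself (Section~\ref{sec:greedy}). Its guarantee can be improved to $6.16\,\alpha_n$, but its constant cannot be brought below 4. The difficulty is that it may pay the factor $\alpha_n$ for the same edges at many different scales. Our main observation is that when this happens, a maximum flow computation finds a cut whose cost involves no factor $\alpha_n$ at all. Testing for such cuts lowers the leading constant to 3, and reweighting the points halves it again (Section~\ref{sec:alg}). The outcome, Theorem~\ref{thm:main}, is a deterministic polynomial-time reduction with approximation ratio
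$$ \frac{3}{2}\left(1 + \frac{11}{k}\right)\left(\alpha_{(2k+1)n} + 1\right) + 4k^2 \ln k $$
for any integer $k \geq 10$. For $\alpha_n = c\sqrt{\log n}$, the best guarantee known for sparsest cut~\cite{ARV09}, a suitable choice of $k$ makes this $(3/2 + o(1))\alpha_n$.

The improvement is in the leading constant; the order $\sqrt{\log n}$ is unchanged. The ideal would be a lossless reduction, with constant 1. We show that our procedure does not achieve this, and that $3/2$ is its true constant (Section~\ref{sec:tight}).

\subsection*{Related work}

Roy and Pokutta~\cite{RP17} obtained an $O(\log n)$ approximation to Dasgupta's cost by rounding a linear program. Charikar and Chatziafratis~\cite{CC17} showed that the greedy heuristic has ratio at most $8\alpha_n$. Independently, Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu~\cite[Theorem 4.1]{CKMM19} proved the bound $27\alpha_n/4$, which to our knowledge has been the best until now. Recent work extends guarantees of this type to other cost functions~\cite{SD26,TA26}.

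On the negative side, the small-set expansion hypothesis rules out any constant-factor approximation~\cite{CC17,RP17}. A recent preprint~\cite{O26} claims that sparsest cut is NP-hard to approximate within any constant. Our proofs do not use these results, but they indicate that large $\alpha_n$ is the relevant regime for efficient algorithms on general graphs.

Several of our tools are borrowed. The level-by-level view of the optimal tree, and the charging argument of Lemma~\ref{lemma:charging}, come from~\cite{CC17}. The cost of a clique, and the idea of measuring a split by its cost per unit of shrinkage, come from~\cite{D16}. Our flow test is essentially the cut improvement procedure of Andersen and Lang~\cite{AL08}, and the reweighting is an instance of the multiplicative weights method~\cite{AHK12}.

\section{Cuts and the levels of an optimal tree}
\label{sec:basics}

Edge weights are taken to be rational. We use two facts from~\cite{D16}: some optimal tree is binary, and on the unit-weight clique with $r$ nodes, every binary tree has cost $(r^3-r)/3$. Fix an optimal binary tree $T^*$, and let $\opt = \cost(T^*)$.

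\subsection{Two kinds of cuts}

For sets $X, S \subseteq V$, let $w_X(S)$ be the total weight of the edges between $X \cap S$ and $X \setminus S$. Let $u_X$ be the uniform distribution on $X$. For distributions $\mu$ and $\nu$, write
$$ D_{\mu,\nu}(S) = \mu(S)(1-\nu(S)) + \nu(S)(1-\mu(S)) $$
for the probability that $S$ separates a draw from $\mu$ and an independent draw from $\nu$. We abbreviate $D_{\mu,\mu}$ to $D_\mu$, and $D_{u_X}$ to $D_X$. A ratio with zero denominator is taken to be infinite.

The {\it sparsity} of a set $X$ of at least two points is
$$ \sigma(X) = \min_{S \subseteq X} \frac{w_X(S)}{D_X(S)} .$$
This is the usual sparsest cut objective $w_X(S)/(|S| \cdot |X \setminus S|)$, scaled by $|X|^2/2$. We assume a {\it cut routine} that approximates this objective within a factor $\alpha_m$ on any weighted graph of $m$ nodes, where $(\alpha_m)$ is a known nondecreasing sequence.

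The cost of a binary tree is the sum, over its splits $X \rightarrow (S, X \setminus S)$, of $|X|\, w_X(S)$. We write $s_X$ for the size of the smaller side of such a split. Since $|X| D_X(S) \leq 2 s_X$, a split chosen by the cut routine costs
\begin{equation}
|X| \, w_X(S) \ \leq \ 2 \alpha_n \, s_X \, \sigma(X) .
\label{eq:split-cost}
\end{equation}

The second kind of cut can be found exactly. Given distinct rational distributions $\mu,\nu$ on $X$, a {\it flow cut for $(\mu,\nu)$ in $X$} is a set $S \subseteq X$ that minimizes
$$ \frac{w_X(S)}{|\mu(S) - \nu(S)|} .$$
To decide whether this minimum is below $\psi$, join a source to each $v \in X$ with capacity $\psi\mu(v)$, and join $v$ to a sink with capacity $\psi\nu(v)$. The cut with $S$ on the source side has value $\psi + w_X(S) - \psi(\mu(S)-\nu(S))$. Binary search over $\psi$ therefore finds a flow cut in polynomial time.

\subsection{Levels}

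Pick a set $A \subseteq V$ of size $r \geq 2$. Restricting $T^*$ to the leaves in $A$ gives a binary tree $T_A^*$. For distinct $i,j \in A$, let
$$ d_A(i,j) = |A \cap \leaves(T^*[i \vee j])| $$
be the size of the smallest cluster of $T_A^*$ containing both, and let $d_A(i,i) = 0$. Thus $d_A \leq \min(d_V, r)$, and $\opt = \sum_e w_e d_V(e)$.

For $0 \leq \theta \leq 1$, the condition $d_A(i,j) \leq \theta r$ defines an equivalence relation on $A$. Call its classes the {\it level-$\theta$ classes} of $A$. For $X \subseteq A$, define
$$ W_{A,X}(\theta) = \frac{1}{2} \sum_C w_X(C), \qquad P_{A,X}(\theta) = \frac{1}{2} \sum_C D_X(C) = 1 - \sum_C u_X(C)^2,$$
where $C$ ranges over these classes. The first quantity is the weight of the edges inside $X$ that join different classes. The second is the probability that two independent uniform points of $X$ lie in different classes. When $X = A$, we write $W_A$ and $P_A$.

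\begin{lemma}
For any $X \subseteq A$ with at least two points, $\sigma(X) P_{A,X}(\theta) \leq W_{A,X}(\theta)$. Moreover, for $0 < \delta < 1$,
$$ \int_\delta^1 P_A(\theta) \, d\theta \ \geq \ \left(\frac{2}{3} - \delta\right)\left(1 - \frac{1}{r}\right) .$$
\label{lemma:levels}
\end{lemma}
\begin{proof}
For the first statement, sum the inequality $\sigma(X) D_X(C) \leq w_X(C)$ over the classes. For the second, the integral of $P_A$ over $[0,1]$ is the mean of $d_A(i,j)/r$ over all $r^2$ ordered pairs. By the clique formula, this mean is $(2/3)(1-1/r^2) \geq (2/3)(1-1/r)$. The interval $[0,\delta]$ contributes at most $\delta(1-1/r)$.
\end{proof}

\begin{lemma}
Let $T$ be any binary tree on $V$, and let $0 < \theta \leq 1$. Then
$$ \sum_X s_X W_X(\theta) \ \leq \ \frac{\opt}{\theta},$$
where the sum is over the clusters $X$ that $T$ splits.
\label{lemma:charging}
\end{lemma}
\begin{proof}
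An edge $e$ is counted in $W_X(\theta)$ only if $e \subseteq X$ and $|X| < d_V(e)/\theta$. The clusters with these properties are nested, and moving from $X$ to either child reduces the size by at least $s_X$. Their values $s_X$ therefore add up to at most $d_V(e)/\theta$. Multiply by $w_e$ and sum over the edges.
\end{proof}

\section{The greedy heuristic revisited}
\label{sec:greedy}

Recall that the greedy heuristic splits every cluster by applying the cut routine to its induced subgraph.

\subsection{An upper bound}

Averaging Lemma~\ref{lemma:charging} over a range of levels already improves on $27/4$, whatever the value of $\alpha_n$.

\begin{thm}
The greedy heuristic returns a tree of cost at most $6.16\, \alpha_n \opt$.
\label{thm:greedy}
\end{thm}
\begin{proof}
We first show that every set $X$ of at least two points satisfies
\begin{equation}
\int_{1/2}^{9/10} P_X(\theta) \, d\theta \ \geq \ 0.191 .
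\label{eq:window}
\end{equation}
Measure sizes as fractions of $|X|$. Let $C$ be the largest class at level $9/10$, and let $a$ be its size. If $a \leq 1/2$, then $P_X \geq 1/2$ throughout the range, and the integral is at least $0.2$.

Suppose that $a > 1/2$. Pairs with exactly one point in $C$ contribute $0.8\,a(1-a)$ to the integral. For pairs inside $C$, descend $T_X^*$ from $C$, always taking a larger child, until the size is at most $1/2$. A split on this path with sides $x \geq y$ and total size $p = x+y$ contributes $2xy(p-1/2)$. Put $x' = \max(x,1/2)$ and $y' = p - x' \leq 1/2$. Then $xy \geq x'y'$, and
$$ x'y'(p - 1/2) - \int_{x'}^p z(z-1/2)\,dz \ = \ \frac{y'^2}{4} - \frac{y'^3}{3} \ \geq \ 0 .$$
The intervals $[x',p]$ cover $[1/2,a]$, so the integral in (\ref{eq:window}) is at least
$$ 0.8\,a(1-a) + 2\int_{1/2}^a z(z-1/2)\,dz .$$
This expression has derivative $2(a-1/2)(a-4/5)$. Its minimum over $a \geq 1/2$ is thus at $a = 4/5$, where it equals $0.191$.

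Combining (\ref{eq:split-cost}) and (\ref{eq:window}) with Lemmas~\ref{lemma:levels} and \ref{lemma:charging}, the greedy tree costs at most
$$ 2\alpha_n \sum_X s_X \sigma(X) \ \leq \ \frac{2\alpha_n}{0.191} \int_{1/2}^{9/10} \sum_X s_X W_X(\theta) \, d\theta \ \leq \ \frac{2 \ln 1.8}{0.191} \, \alpha_n \opt \ \leq \ 6.16\,\alpha_n \opt .$$
\end{proof}

\subsection{A lower bound}

The next example leads the heuristic to remove single nodes when it should remove whole groups. It is in the spirit of the factor-4 examples for greedy min-sum set cover (see~\cite{FLT04}).

\begin{thm}
For any rational $\alpha \geq 1$ and any $\epsilon > 0$, there is a graph on which the greedy heuristic, using $\alpha$-approximate sparsest cuts, can return a tree of cost at least $(4-\epsilon)\alpha \, \opt > 0$.
\label{thm:greedy-lower}
\end{thm}
\begin{proof}
The graph has a center node, and nodes $(i,j)$ for $1 \leq i \leq b$ and $1 \leq j \leq m$. Join $(i,1)$ to the center with weight $1/i^2$. For $j \geq 2$, join $(i,j)$ to $(i,1)$ with weight $\alpha/(i^2j)$. Call $i^2 j$ the {\it key} of $(i,j)$, and split off the nodes one at a time, in decreasing order of key.

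Each of these splits is $\alpha$-approximate. To see this, suppose that $r$ nodes remain and that the largest remaining key is $y$. The remaining graph is a tree. It has a sparsest cut consisting of one edge, because any pair separated by a cut is separated by one of that cut's edges. The edge at $(i,j)$, for $j \geq 2$, has ratio $\alpha/(i^2j(r-1))$. If group $i$ has $j$ nodes left, its edge to the center has ratio $1/(i^2j(r-j))$. All these ratios are at least $1/(y(r-1))$, while the chosen split has ratio at most $\alpha/(y(r-1))$.

Let $\Lambda = \sum_{j=1}^m j^{-1/2}$, and let $b$ grow with $m$ and $\alpha$ fixed. When a node $(i,j)$ with $i \leq b/\sqrt{m}$ is split off, its cluster contains every $(i',j')$ with $i' < i\sqrt{j/j'}$. There are at least $i\sqrt{j}\,\Lambda - m$ of these. The total cost is therefore at least
$$ \sum_{i \leq b/\sqrt{m}} \ \sum_{j=2}^m \frac{\alpha}{i^2 j}\left(i\sqrt{j}\,\Lambda - m\right) \ = \ \alpha\Lambda(\Lambda-1)\ln b - O(1) .$$
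Another tree splits off whole groups in the order $i = b, b-1, \ldots, 1$, and then divides each group arbitrarily. It costs at most $\sum_i (im + 1 + \alpha m^2)/i^2 = m\ln b + O(1)$. Finally, $\Lambda(\Lambda-1)/m \rightarrow 4$ as $m \rightarrow \infty$.
\end{proof}

\section{A better approximation algorithm}
\label{sec:alg}

Fix an integer $k \geq 10$, and set
$$ \delta = \frac{1}{k}, \qquad K = 4k^2, \qquad \kappa = \frac{1}{2/3 - 2\delta} = \frac{3}{2(1-3\delta)} .$$

Instead of committing to one split at a time, we will plan many splits ahead. A {\it shattering} of a cluster $A$ of size $r \geq 2$ is a partial binary tree, obtained by starting from $A$ and splitting exactly those clusters that have more than $\max(\delta r, 1)$ points. Its cost is the total cost of its splits.

We compare a shattering with the upper levels of $T_A^*$. Define the {\it load} of a point $v \in A$ to be
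$$ q_A(v) = \frac{1}{2} \sum_{e \subseteq A: \ v \in e} w_e \max(d_A(e) - \delta r, \, 0) .$$
Write $q_A(X)$ for the total load of a set $X$, and $Q(A) = q_A(A)$. Then
\begin{equation}
Q(A) = r\int_\delta^1 W_A(\theta)\,d\theta \qquad \mbox{and} \qquad q_A(X) \geq r \int_\delta^1 W_{A,X}(\theta)\,d\theta \quad \mbox{for } X \subseteq A .
\label{eq:load}
\end{equation}
Loads depend on $T^*$, and so appear only in the analysis.

\subsection{Testing a shattering by flows}

Suppose that a cluster $X \subseteq A$ meets the classes of $A$ in roughly the same proportions as $A$ does. Then Lemma~\ref{lemma:levels} gives a strong bound on $\sigma(X)$, even if $X$ is much smaller than $A$. If the proportions differ, a flow cut detects the difference. To make this precise, define the {\it price} of a cut $(F, A \setminus F)$ as
$$ \pi(F) = \frac{r^2 \, w_A(F)}{\min(|F|, |A \setminus F|)} .$$

\begin{lemma}
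Let $X \subseteq A$ have more than $\max(\delta r,1)$ points. Suppose that either $X = A$, or a flow cut $F$ for $(u_X,u_A)$ in $A$ has price $\pi(F) > K Q(A)$. Then
\begin{equation}
\sigma(X) \ \leq \ \frac{\kappa \, q_A(X)}{r-1} .
\label{eq:typical}
\end{equation}
\label{lemma:flow}
\end{lemma}
\begin{proof}
By (\ref{eq:load}) and the first part of Lemma~\ref{lemma:levels}, it is enough to show that
$$ \int_\delta^1 P_{A,X}(\theta)\,d\theta \ \geq \ \left(\frac{2}{3} - 2\delta\right)\left(1 - \frac{1}{r}\right) .$$
For $X = A$, this follows from the second part of that lemma.

Otherwise, we may take $F$ to be the smaller side of its cut. Both $u_X(F)$ and $u_A(F)$ lie between 0 and $|F|/(\delta r)$. Also $w_A(F) > 0$, since the price is positive. The optimality of $F$ then gives, for every $C \subseteq A$,
$$ |u_X(C) - u_A(C)| \ \leq \ w_A(C) \, \frac{|u_X(F) - u_A(F)|}{w_A(F)} \ \leq \ \frac{r \, w_A(C)}{\delta \, \pi(F)} .$$
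The function $t(1-t)$ is 1-Lipschitz on $[0,1]$. Summing over the level-$\theta$ classes, we get
$$ P_A(\theta) - P_{A,X}(\theta) \ \leq \ \sum_C |u_X(C) - u_A(C)| \ \leq \ \frac{2r\,W_A(\theta)}{\delta\,\pi(F)} .$$
The integral of the right-hand side over $[\delta,1]$ is
$$ \frac{2Q(A)}{\delta\,\pi(F)} \ \leq \ \frac{2}{\delta K} \ = \ \frac{\delta}{2} \ \leq \ \delta\left(1 - \frac{1}{r}\right).$$
Subtracting this from the bound of Lemma~\ref{lemma:levels} finishes the proof.
\end{proof}

The algorithm appears in Figure~\ref{fig:alg}. It relies on a subroutine {\tt Shatter} that returns one or more shatterings of $A$. We say that this subroutine has {\it quality} $\beta$ if the following holds for every $A$: when all the clusters split in all its shatterings satisfy (\ref{eq:typical}), the cheapest of these shatterings costs at most $\beta Q(A)$.

\begin{figure}
\begin{center}
\framebox[6.25in]{
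\begin{minipage}[t]{6in}
\begin{tt}
\begin{tabbing}
\underline{function MakeTree($A$)} \\
\quad \= If $|A| = 1$: return a leaf \\
\> Call Shatter($A$); let $R$ be its cheapest shattering, of cost $Z$ \\
\> For each cluster $X \neq A$ that is split in any of its shatterings: \\
\> \qquad Compute a flow cut for $(u_X,u_A)$ in $A$ \\
\> Let $F$ be the flow cut of lowest price $\pi$ \ ($\pi = \infty$ if there are none) \\
\> If $\pi/K \leq Z/\beta$: split $A$ into $F$ and $A \setminus F$ \\
\> Otherwise: perform all the splits of $R$ \\
\> Complete the tree by calling MakeTree on each resulting piece
\end{tabbing}
\end{tt}
\end{minipage}}
\end{center}
\caption{The top-down algorithm, given a shattering subroutine of quality $\beta$.}
\label{fig:alg}
\end{figure}

\begin{lemma}
If {\tt Shatter} has quality $\beta$, then {\tt MakeTree}$(V)$ returns a tree of cost at most $(\beta + 4k^2 \ln k)\,\opt$.
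\label{lemma:recursion}
\end{lemma}
\begin{proof}
Consider a call on a cluster $A$ of size $r \geq 2$. If $\pi > KQ(A)$, then Lemma~\ref{lemma:flow} applies to every cluster split by {\tt Shatter}, and so $Z \leq \beta Q(A)$. Hence in all cases,
$$ \min(\pi/K, \ Z/\beta) \ \leq \ Q(A) .$$

A call that chooses the flow cut therefore pays
$$ r\,w_A(F) \ = \ \frac{s_A \pi}{r} \ \leq \ \frac{K s_A Q(A)}{r} \ = \ K \int_\delta^1 s_A W_A(\theta)\,d\theta .$$
By Lemma~\ref{lemma:charging}, applied to the output tree, these calls pay at most $K \ln (1/\delta)\,\opt$ in total.

A call that chooses the shattering pays at most $\beta Q(A)$. An edge $e \subseteq A$ contributes to $Q(A)$ at most $w_e$ times the length of $(\delta r, r] \cap [0, d_V(e)]$. Any later call that contains $e$ is on at most $\delta r$ points. So for a fixed edge, the intervals $(\delta r, r]$ of the shattered clusters containing it are disjoint, and its contributions add up to at most $w_e d_V(e)$. These calls thus pay at most $\beta\,\opt$ in total.
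\end{proof}

\subsection{Greedy shattering}

The simplest subroutine runs the greedy heuristic and stops when the clusters are small enough. This uses the cut routine only on induced subgraphs of $G$, exactly as in~\cite{D16}.

\begin{thm}
With greedy shattering, the algorithm of Figure~\ref{fig:alg} returns a tree of cost at most
$$ \left( \frac{3\alpha_n}{1 - 3/k} + 4k^2 \ln k \right) \opt .$$
\label{thm:three}
\end{thm}
\begin{proof}
Suppose that (\ref{eq:typical}) holds for every cluster that is split. By (\ref{eq:split-cost}), the shattering costs at most
$$ \frac{2\alpha_n\kappa}{r-1} \sum_X s_X\, q_A(X) \ = \ \frac{2\alpha_n\kappa}{r-1} \sum_{v \in A} q_A(v) \sum_{X \ni v} s_X \ \leq \ 2\alpha_n\kappa\, Q(A),$$
because the cluster of $v$ loses at least $s_X$ points when $X$ is split, and at most $r-1$ points overall. Now apply Lemma~\ref{lemma:recursion} with $\beta = 2\alpha_n\kappa$.
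\end{proof}

\subsection{Shattering with reweighted points}

The last proof gives away a factor of two. In a lopsided split, the cluster of an average point shrinks by about $2s_X$, but the points that carry the load might all be on the large side, where it shrinks by only $s_X$. We would like to direct the shrinkage toward those points.

If a point is drawn from a distribution $\nu$ on $X$, the split $(S, X \setminus S)$ shrinks its cluster in expectation by
\begin{equation}
\nu(S)\,|X \setminus S| + \nu(X \setminus S)\,|S| \ = \ |X|\, D_{\nu,u_X}(S) .
\label{eq:shrink}
\end{equation}
The next lemma shows that, for any $\nu$, this shrinkage can be had at nearly the same rate as for the uniform distribution. Set $N = (2k+1)n$ and $\alpha' = (1+\delta)^2\alpha_N$.

\begin{lemma}
Given a set $X$ of $m \geq 2$ points and a rational distribution $\nu$ on $X$, one call to the cut routine and at most one flow cut suffice to find $S \subseteq X$ with
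$$ \frac{w_X(S)}{D_{\nu,u_X}(S)} \ \leq \ (\alpha'+1)\,\sigma(X) .$$
\label{lemma:weighted}
\end{lemma}
\begin{proof}
Write $u = u_X$ and $\mu = (\nu + u)/2$. For every $C \subseteq X$,
\begin{equation}
D_{\nu,u}(C) \ \geq \ \max\bigl(D_\mu(C), \, |\nu(C) - u(C)|\bigr), \qquad D_X(C) \ \leq \ D_\mu(C) + |\nu(C) - u(C)| .
\label{eq:compare}
\end{equation}
Indeed, with $a = \nu(C)$ and $b = u(C)$, we have $D_{\nu,u}(C) = a+b-2ab \geq |a-b|$ and $D_{\nu,u}(C) - D_\mu(C) = (a-b)^2/2$. The second inequality holds because $2t(1-t)$ is 2-Lipschitz and $|\mu(C) - u(C)| = |a-b|/2$.

We simulate the node weights $\mu$ by padding. Let $n_v = \lceil 2km\,\mu(v) \rceil$, and attach $n_v - 1$ new pendant nodes to each $v$ in the subgraph induced by $X$, using edges of weight $\alpha_N N^2(w(E)+1)$. The padded graph has at most $(2k+1)m \leq N$ nodes. A cut through a pendant edge has ratio greater than $\alpha_N w(E)$, while every other cut has ratio at most $w(E)$. So the cut routine cuts no pendant edge, and its answer is determined by some $S_1 \subseteq X$. Since $2km\,\mu(v) \geq k$, the rounding inflates each node weight by a factor of at most $1+\delta$. Hence $S_1$ minimizes $w_X(\cdot)/D_\mu(\cdot)$ to within a factor $\alpha'$.

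If $\nu \neq u$, also compute a flow cut $S_2$ for $(\nu,u)$ in $X$. Return the candidate with the smaller value of $w_X(\cdot)/D_{\nu,u}(\cdot)$, and call this value $\lambda$. By the first inequality of (\ref{eq:compare}), applied to $S_1$ and $S_2$, every $C \subseteq X$ satisfies
$$ \lambda D_\mu(C) \leq \alpha'\, w_X(C) \qquad \mbox{and} \qquad \lambda\,|\nu(C) - u(C)| \leq w_X(C) .$$
Adding these and using the second inequality of (\ref{eq:compare}) gives $\lambda D_X(C) \leq (\alpha'+1)\,w_X(C)$.
\end{proof}

Ideally, $\nu$ would be proportional to the loads. These are unknown, but an expensive shattering tells us something about them: it contains a cluster whose load was underestimated. The subroutine of Figure~\ref{fig:shatter} raises the weight of that cluster and tries again.

\begin{figure}
\begin{center}
\framebox[6.25in]{
\begin{minipage}[t]{6in}
\begin{tt}
\begin{tabbing}
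\underline{function Shatter($A$)} \\
\quad \= Let $p_1 = u_A$ and $M = k^3 \lceil \log_2 |A| \rceil$ \\
\> For \= $t = 1, \ldots, M$: \\
\> \> Let $\widetilde{p}_t = p_t + \delta u_A$ \\
\> \> Build a shattering $R_t$ of $A$, splitting each cluster $X$ by Lemma~\ref{lemma:weighted} \\
\> \> \qquad with $\nu(v) = \widetilde{p}_t(v)/\widetilde{p}_t(X)$; let $\lambda_X = w_X(S)/D_{\nu,u_X}(S)$ for this split \\
\> \> Let $X_t$ be a split cluster of $R_t$ that maximizes $\lambda_X/\widetilde{p}_t(X)$ \\
\> \> Multiply $p_t$ by $1+\delta$ on $X_t$, and renormalize to get $p_{t+1}$ \\
\> Return $R_1, \ldots, R_M$
\end{tabbing}
\end{tt}
\end{minipage}}
\end{center}
\caption{Shattering with reweighted points.}
\label{fig:shatter}
\end{figure}

\begin{lemma}
The subroutine of Figure~\ref{fig:shatter} has quality $\beta = (1+\delta)^2\kappa(\alpha'+1)$.
\label{lemma:reweight}
\end{lemma}
\begin{proof}
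Let $\tau_t$ be the maximum value of $\lambda_X/\widetilde{p}_t(X)$ in round $t$. By (\ref{eq:shrink}), the split of a cluster $X$ in this round costs
$$ \lambda_X\,|X|\,D_{\nu,u_X}(S) \ \leq \ \tau_t \sum_{v \in X} \widetilde{p}_t(v) \cdot (\mbox{size of the side not containing $v$}) .$$
For each $v$, these sizes add up to at most $r-1$ over the whole shattering. Since $\widetilde{p}_t(A) = 1+\delta$,
\begin{equation}
\cost(R_t) \ \leq \ (1+\delta)(r-1)\,\tau_t .
\label{eq:round}
\end{equation}

Now assume that (\ref{eq:typical}) holds for every cluster split in every round. Write $Q = Q(A)$ and $B = \kappa(\alpha'+1)/(r-1)$. Lemma~\ref{lemma:weighted} gives $\lambda_X \leq B\,q_A(X)$ for all these clusters. If $Q = 0$, every $R_t$ has cost zero. So let $Q > 0$, and let $\bar{q} = q_A/Q$, which is a distribution on $A$. By (\ref{eq:round}), it suffices to find a round with $\tau_t \leq (1+\delta)BQ$.

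Suppose there is none. Since $u_A(X_t) > \delta$, every round then has
$$ \bar{q}(X_t) \ \geq \ \frac{\lambda_{X_t}}{BQ} \ > \ (1+\delta)\,\widetilde{p}_t(X_t) \ \geq \ (1+\delta)\left(p_t(X_t) + \delta^2\right) .$$
Consider $\Phi_t = \sum_v \bar{q}(v) \ln p_t(v)$, which starts at $-\ln r$ and is never positive. Using $(1+\delta)\ln(1+\delta) \geq \delta$,
\begin{align*}
\Phi_{t+1} - \Phi_t &= \bar{q}(X_t)\ln(1+\delta) - \ln\left(1 + \delta p_t(X_t)\right) \\
&\geq \delta\left(p_t(X_t) + \delta^2\right) - \delta p_t(X_t) \ = \ \delta^3 .
\end{align*}
Thus $\Phi_{M+1} \geq \log_2 r - \ln r > 0$, a contradiction.
\end{proof}

\begin{thm}
Let $G$ be any graph on $n$ nodes with positive edge weights, and let $k \geq 10$ be an integer. The algorithm of Figures~\ref{fig:alg} and \ref{fig:shatter} returns a tree $T$ with
$$ \cost(T) \ \leq \ \left( \frac{3}{2}\left(1 + \frac{11}{k}\right)\left(\alpha_{(2k+1)n} + 1\right) + 4k^2\ln k \right) \opt .$$
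Apart from its calls to the cut routine, the algorithm is deterministic and takes time polynomial in $k$ and the size of the input.
\label{thm:main}
\end{thm}
\begin{proof}
By Lemma~\ref{lemma:reweight}, the subroutine has quality
$$ \beta \ \leq \ \frac{3}{2} \cdot \frac{(1+\delta)^4}{1-3\delta}\,(\alpha_N + 1) .$$
The function $(1+\delta)^4/(1-3\delta)$ is convex on $[0,1/10]$. It equals 1 at the left endpoint and is below $2.1$ at the right, so it is at most $1+11\delta$. The cost bound now follows from Lemma~\ref{lemma:recursion}.

There are fewer than $n$ calls to {\tt Shatter}. Each has $O(k^3\log n)$ rounds, and each round makes fewer than $n$ splits. The weights $p_t(v)$ are normalized powers of $1+1/k$ with exponents at most $M$, so they have polynomially many bits.
\end{proof}

The padding has no asymptotic effect when $\alpha_n$ grows slowly.

\begin{cor}
Suppose the cut routine runs in polynomial time and has $\alpha_n = c(\log n)^a$ for constants $a,c > 0$. Then a tree of cost at most $\bigl(\frac{3}{2}\alpha_n + O(\alpha_n^{2/3}\log\alpha_n)\bigr)\opt$ can be found in polynomial time if $a \leq 3$, and one of cost at most $(\frac{3}{2} + o(1))\,\alpha_n\opt$ for any $a$.
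\end{cor}
\begin{proof}
Take $k = \max(10, \lceil \alpha_n^{1/3} \rceil)$, so that $\alpha_{(2k+1)n}/\alpha_n = 1 + O((\log k)/\log n)$.
\end{proof}

\section{Tightness of the analysis}
\label{sec:tight}

The constant $3/2$ is the reciprocal of the $2/3$ in the clique formula. It arises for a concrete reason: if a clique and a hypercube have the same size and the same sparsity, the hypercube costs about $3/2$ times as much to cluster. In the product of the two graphs, a cut routine can keep returning hypercube cuts when clique cuts are nearly $\alpha$ times sparser.

\begin{thm}
Fix a rational $\alpha \geq 12$, an integer $k \geq 10$, and $\epsilon > 0$. There are a graph and a cut routine of ratio $\alpha$ for which the algorithm of Theorem~\ref{thm:main} returns a tree of cost at least $(3/2 - \epsilon)\alpha\,\opt > 0$.
\label{thm:tight}
\end{thm}

Pick a small rational $\eta > 0$ and set $\gamma = (2+\eta)/\alpha$. The graph has nodes $\{-1,1\}^\ell \times \{1,\ldots,\ell\}$, so $n = \ell\, 2^\ell$, and all asymptotics are as $\ell \rightarrow \infty$. It has two kinds of edges.
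\begin{itemize}
\item {\it Cube edges}, of weight 1, join $(x,i)$ and $(y,i)$ when $x$ and $y$ differ in one coordinate.
\item {\it Fiber edges}, of weight $\gamma/\ell$, join all pairs within each {\it fiber} $\{x\} \times \{1,\ldots,\ell\}$.
\end{itemize}
Call a set {\it aligned} if it is a union of fibers, and a distribution aligned if it is constant on each fiber. The next lemma adapts the usual analysis of sparsest cuts in product graphs (see, for instance, \cite{B04}).

\begin{lemma}
Let $X$ be an aligned set.
\begin{enumerate}
\item[(a)] Any flow cut in $X$ for two aligned distributions is aligned.
\item[(b)] Suppose that $\ell$ is large enough, that $|X| \geq n/\ell$, and that $\mu \geq u_X/3$ is an aligned distribution on $X$. Then some aligned set minimizes $w_X(S)/(\mu(S)\mu(X \setminus S))$ to within a factor $\alpha$.
\end{enumerate}
\label{lemma:aligned}
\end{lemma}
\begin{proof}
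Take any $S \subseteq X$, and write $w_X(S) = w_{\rm cube} + w_{\rm fiber}$ according to the kind of edge. Let $f(x)$ be the fraction of fiber $x$ that lies in $S$, and let $S_t$ be the union of the fibers with $f(x) > t$. Between adjacent fibers $x,y$ of $X$, the set $S$ cuts at least $\ell\,|f(x)-f(y)|$ edges. Therefore
\begin{equation}
\int_0^1 w_X(S_t)\,dt \ \leq \ w_{\rm cube} .
\label{eq:coarea}
\end{equation}

(a) Let $\psi$ be the optimal ratio for aligned distributions $\mu,\nu$. Since $\mu(S) - \nu(S) = \int_0^1 (\mu(S_t) - \nu(S_t))\,dt$, inequality (\ref{eq:coarea}) gives $\psi\,|\mu(S) - \nu(S)| \leq w_{\rm cube}$. A minimizer must thus have $w_{\rm fiber} = 0$.

(b) Let $\rho$ be the best ratio of an aligned set. We first check that $\rho \leq (2+o(1))|X|$. Let $b_i$ be the mean of coordinate $x_i$ under $\mu$. If some $|b_i| \leq \ell^{-1/4}$, cut along this coordinate. The weight of the cut is at most $|X|/2$, and the denominator is $(1-b_i^2)/4$, as needed.

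Otherwise, let $Y$ consist of the points of $X$ with $\sum_i \mbox{sign}(b_i)\,x_i > \ell^{3/4}/2$. This sum is at most $\ell$, and its mean under $\mu$ exceeds $\ell^{3/4}$, so $\mu(Y) \geq \ell^{-1/4}/2$. By Hoeffding's inequality, $|Y| \leq n e^{-\sqrt{\ell}/8} \leq \ell e^{-\sqrt{\ell}/8}|X|$. It follows that $\mu(X \setminus Y) \geq 1/4$ for large $\ell$. Since $w_X(Y) \leq \ell\,|Y|$, the ratio of $Y$ is $o(|X|)$.

Now return to the arbitrary set $S$. Draw fibers $x,x'$ from $\mu$ and $y$ from $u_X$, independently. Then $w_{\rm fiber} = \gamma\,|X|\,\E[f(y)(1-f(y))]$, and (\ref{eq:coarea}) gives $\rho\,\E|f(x)-f(x')| \leq 2w_{\rm cube}$. Using $u_X \leq 3\mu$,
\begin{align*}
\mu(S)\mu(X \setminus S) \ = \ \E[f(x)(1-f(x'))]
&\leq \E[f(y)(1-f(y))] + 2\,\E|f(x)-f(y)| \\
&\leq \E[f(y)(1-f(y))] + 6\,\E|f(x)-f(x')| .
\end{align*}
For large $\ell$ we have $\rho \leq (2+\eta)|X| = \alpha\gamma|X|$, and so
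$$ \rho\,\mu(S)\mu(X \setminus S) \ \leq \ \alpha\, w_{\rm fiber} + 12\,w_{\rm cube} \ \leq \ \alpha\,w_X(S) .$$
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:tight}.}
One possible tree first separates the $\ell$ copies of the cube, and then halves each copy coordinate by coordinate. By the clique formula, the fiber edges cost at most $4^\ell(\gamma/\ell)\ell^3/3$. The edges of each copy cost at most $4^\ell$. Thus
$$ \opt \ \leq \ (\gamma/3 + 1/\ell)\,n^2 .$$

Suppose Lemma~\ref{lemma:weighted} is applied to an aligned set $X$ of at least $n/\ell$ points, with an aligned distribution $\nu$. The multiplicities $n_v$, once normalized, form an aligned distribution that is at least $u_X/3$. By Lemma~\ref{lemma:aligned}(b), the cut routine may answer with an aligned cut. Let it do so on these inputs, and let it answer optimally on all others.

Consider a call to {\tt MakeTree} on an aligned set of at least $kn/\ell$ points. Every cluster split by {\tt Shatter} has more than $n/\ell$ points. By induction and Lemma~\ref{lemma:aligned}(a), all the weights $p_t$ and all the cuts computed in this call are aligned. So in the output tree, every cluster of at least $kn/\ell$ points is split into aligned sets. Call these the {\it top splits}.

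Write $\partial C = w_V(C)$. Twice the cost of a split $C \rightarrow (A,B)$ is
$$ |C|(\partial A + \partial B - \partial C) \ = \ |B|\,\partial A + |A|\,\partial B + \bigl(|A|\,\partial A + |B|\,\partial B - |C|\,\partial C\bigr) .$$
Summed over the top splits, the terms in parentheses telescope to a nonnegative quantity, because $\partial V = 0$. The edge-isoperimetric inequality~\cite{H76} states that a set containing a fraction $a$ of the $\ell$-dimensional cube has at least $2^\ell a\log_2(1/a)$ boundary edges. Hence an aligned set $A$ of size $an$ has $\partial A \geq na\log_2(1/a)$. Writing $an$ and $bn$ for the sizes of the two sides of a split, we obtain
$$ \cost(T) \ \geq \ n^2 \sum_{\rm top\ splits} \frac{ab}{2}\log_2\frac{1}{ab} .$$

Let $U(p) = p^2(1 + \frac{1}{2}\log_2(1/p))$, and let $H$ be the binary entropy function. With $x = a/(a+b)$, expanding both sides shows that
$$ \frac{ab}{2}\log_2\frac{1}{ab} - \bigl(U(a+b) - U(a) - U(b)\bigr) \ = \ \frac{(a+b)^2}{2}\bigl(H(x) - 4x(1-x)\bigr) .$$
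This is nonnegative. Indeed, $1 - H((1+z)/2) = \sum_{j \geq 1} z^{2j}/(2j(2j-1)\ln 2) \leq z^2$, as the coefficients sum to 1. The sum over the top splits is therefore at least $U(1) - \sum_p U(p)$, where $p$ ranges over the relative sizes of the pieces they leave. These sizes are below $k/\ell$ and add up to 1, so $\sum_p U(p) = o(1)$.

Thus $\cost(T) \geq (1-o(1))\,n^2$, and $\cost(T)/\opt \geq 3\alpha/(2+\eta) - o(1)$. Choosing $\eta$ small and then $\ell$ large completes the proof.
\qed\vskip0.05in

The same argument applies to any top-down procedure whose splits of large clusters come from queries of the two kinds in Lemma~\ref{lemma:aligned}. Whether a reduction of some other kind can achieve $(1+o(1))\alpha_n$ remains open.

\end{document}
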